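# Discrete phase space sampling with optimal accuracy in spin length and coordination number

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalized discrete truncated Wigner approximation (GDTWA) simulates lattices of spin-$S$ particles by averaging mean-field trajectories over discrete initial conditions. We show that its error need not decrease as $S$ grows, and we construct a sampling that removes this defect. The sampling has nonnegative weights, exists for every product state, and reproduces the quantum covariance of all single-spin operators. For Hamiltonians that are at most quadratic in the spin operators, we prove that the error of few-spin observables with smooth symbols is at most $C(Vt)^2e^{CVt}/(zS)^2$. Here $V$ is the mean-field rate and $z$ the effective coordination number. The constant is independent of the spin, system size, geometry, local fields and initial state. No independent sampling, even with negative weights, achieves a smaller order. In the worst case the new sampling gains a factor $S^2$ over the GDTWA and a factor $z$ over the exact SU(2) Wigner function.

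## I. Introduction

The truncated Wigner approximation (TWA) replaces quantum dynamics by classical trajectories with random initial conditions [1]. Its discrete version for spin 1/2 [2] was extended to arbitrary spin by Zhu, Rey and Schachenmayer [3]. Their GDTWA samples a full matrix on each site, so it covers non-Gaussian initial states and gives access to Zeeman populations. Gaussian samplings of the same variables [4], other multilevel formulations [5–7] and cluster extensions [7] are also available. Nagao et al. noted that no procedure was known for choosing an optimal sampling for an arbitrary state [5].

Two parameters are expected to control such methods. One is the number $z$ of spins to which a given spin is coupled. Its role has been studied numerically and through expansions for long-range models [8,9]. The other is the spin length. Formal expansions in $1/S$ underlie the TWA on the sphere [10,11], but the Wigner function used there is generally not positive. Convergence to classical dynamics in either limit was proved in Ref. [12]. For particles in flat space, second-order accuracy for general states has been obtained with corrected dynamics and observables [13] or with signed combinations of densities [14]. We know of no earlier method with a proven error that is second order in the *product* $zS$.

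Here we give such a method. It keeps the GDTWA trajectories and changes the initial conditions. The difficulty is that two requirements must hold together. Second order in $1/z$ needs exact quantum covariances, as imposed in stochastic mean-field theory [15] and in the GDTWA. Second order in $1/S$ needs the whole non-Gaussian shape of the state. We obtain a positive approximation to this shape by convex duality from the Fefferman–Phong inequality [16,17]. We then show that a Tikhonov (ridge) filter followed by discrete noise makes the covariance exact without spoiling the shape.

Section II defines the sampling and states the error bound. Section III uses solvable models to show that the bound is optimal and that the existing samplings miss it. Section IV treats observables of experimental interest, and Sec. V lists the limitations. The longer proofs are in the appendices. All results are analytical.

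## II. Method

### A. Phase space description of spin lattices

We set $\hbar=1$ and write
$$d=2S+1,\qquad \eta=\frac1{S+1},\qquad \kappa=\frac\eta2,\qquad \mathbf X=\eta\,\mathbf S,\qquad O\circ O'=\tfrac12(OO'+O'O).$$
Spin components are labelled $a,b\in\{1,2,3\}$ and are summed when repeated. We consider $N$ spins with
$$H=\sum_i\mathbf h_i\cdot\mathbf S^i+\frac\eta2\sum_{i,j}\mathbf S^i\cdot J_{ij}\mathbf S^j,\qquad J_{ji}=J_{ij}^{T}.\tag{1}$$
The fields are arbitrary. The real $3\times3$ coupling matrices obey
$$\sum_j\|J_{ij}\|\le V,\qquad \|J_{ij}\|\le V/z,\qquad z\ge1 .\tag{2}$$
For equal bonds, $z$ is the number of neighbours. The initial state is a product $\bigotimes_i\rho_i$ of pure or mixed states.

A *sampling* assigns to each site an independent random Hermitian matrix $A_i$ of unit trace. These matrices evolve by
$$\dot A_i=-\mathrm i[\mathbf b_i\cdot\mathbf S,A_i],\qquad \mathbf b_i=\mathbf h_i+\sum_jJ_{ij}\mathbf s^j,\qquad \mathbf s^j=\mathrm{Tr}(A_j\mathbf X).\tag{3}$$
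The estimate of an observable is
$$\langle\!\langle O\rangle\!\rangle(t)=\mathbb E\,\mathrm{Tr}\Big[O\bigotimes_iA_i(t)\Big].$$
For $J_{ii}=0$ these are exactly the equations and the estimator of Ref. [3]. Quadratic Zeeman terms $J_{ii}\ne0$ are allowed, subject to Eq. (2). They enter Eq. (3) through the mean field, whereas Ref. [3] keeps them in the commutator.

We describe observables by coherent-state symbols [18]. Let $\Pi_{\mathbf n}$ project on the coherent state along the unit vector $\mathbf n$, let $d\mathbf n$ be the normalized area, and define
$$T(f)=d\int f(\mathbf n)\,\Pi_{\mathbf n}\,d\mathbf n .$$
The same letter denotes the tensor product of this map over several sites. We have $T(1)=1$, $T(n_a)=X_a$ and $\|T(f)\|\le\sup|f|$. The map sends the real spherical harmonics of degree at most $2S$ to a basis of the Hermitian matrices and annihilates all higher harmonics.

Let $\nabla$ and $\Delta$ be the gradient and Laplacian on the sphere, and let $\Lambda_a=(\mathbf e_a\times\mathbf n)\cdot\nabla$. Two standard identities, rederived in Appendix A, are
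$$\mathrm i[S_a,T(f)]=T(\Lambda_af),\qquad X_a\circ T(f)=T(n_af-\kappa\nabla_af).\tag{4}$$

For a single-spin state $\rho$ we use the Husimi probability measure $\nu(f)=\mathrm{Tr}\,\rho T(f)$ and a sharpened version $w$, defined by
$$B=1-\tfrac\kappa2\Delta,\qquad W(f)=T(Bf),\qquad w(f)=\mathrm{Tr}\,\rho W(f).$$
The functional $w$ plays the role of a Wigner function and need not be positive.

### B. Projected sampling

Equip real functions on the sphere with the Sobolev inner product $(f,g)=\int f(1-\Delta)^{11}g\,d\mathbf n$ and norm $\|f\|$. The exponent is chosen so that $\|f\|_{C^9}\le C\|f\|$. Let $\mathcal V$ be the span of the harmonics of degree $1,\dots,2S$. The following steps are carried out once for each distinct single-spin state.

*Step 1: projection.* Choose a grid of $O(S^2)$ points such that every point of the sphere lies within distance $\eta$ of the grid. Let $\mu$ be a probability distribution on the grid that minimizes
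$$\sup_{f\in\mathcal V,\ \|f\|\le1}|w(f)-\mu(f)| .\tag{5}$$
This is a least-squares problem over the probability simplex.

*Step 2: filter.* Form the quantum and classical covariances
$$\Sigma(f,g)=\mathrm{Tr}\,\rho\,[W(f)\circ W(g)]-w(f)w(g),\qquad \Sigma_\mu(f,g)=\mu(fg)-\mu(f)\mu(g).$$
Regard them as symmetric matrices in an orthonormal basis of $\mathcal V$, and set
$$\varepsilon=\eta^2+\|\Sigma-\Sigma_\mu\|_{\mathcal V},\qquad K=\Sigma(\Sigma+\varepsilon)^{-1},\qquad \Gamma=\Sigma-K\Sigma_\mu K .\tag{6}$$
Appendix B shows that $\Gamma\ge0$. We denote its eigenvalues by $\gamma_r$ and its orthonormal eigenvectors by $g_r$.

*Step 3: sampling.* Draw a grid point $\mathbf p$ from $\mu$ and independent fair signs $\xi_r=\pm1$. Define $A$ by $\mathrm{Tr}A=1$ and
$$\mathrm{Tr}[A\,W(f)]=w(f)+(Kf)(\mathbf p)-\mu(Kf)+\sum_r\xi_r\sqrt{\gamma_r}\,(g_r,f),\qquad f\in\mathcal V .\tag{7}$$

We call this the *projected sampling*. Like the GDTWA, it takes finitely many values and has nonnegative weights.

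Step 1 can be skipped for the two families of states studied most in Ref. [3]. For a Zeeman state $|m\rangle$ one may take $\mu$ uniform on $d$ equally spaced points of the circle $n_3=(1+\kappa)\eta m$. Coherent states follow by rotating the case $m=S$.

**Proposition 1.** For every $\rho$ and all Hermitian single-spin operators $O,O'$,
$$\mathbb E\,\mathrm{Tr}(AO)=\langle O\rangle,\qquad \mathbb E\,[\mathrm{Tr}(AO)\,\mathrm{Tr}(AO')]=\langle O\circ O'\rangle .$$
Every sample satisfies $|\mathrm{Tr}[AW(f)]|\le C\|f\|$, with a universal constant $C$.

**Theorem 1.** Let $O=T(f)$, where $f$ is a smooth function of the directions $\mathbf n^i$ on a set $I$ of sites. There are constants $C$ and $q$, depending only on $|I|$, with the following property. For every $S\ge\frac12$, every $N$, every Hamiltonian obeying Eqs. (1) and (2), every product state and all $t\ge0$, the projected sampling satisfies
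$$\big|\langle O\rangle(t)-\langle\!\langle O\rangle\!\rangle(t)\big|\le C\Big(\frac{Vt}{zS}\Big)^2e^{CVt}\,\|f\|_{C^q}.\tag{8}$$

Proposition 1 is proved in Appendix B and Theorem 1 in Appendix C. Equation (8) is stronger than a pair of separate bounds $O(z^{-2})$ and $O(S^{-2})$, which would only give the smaller of the two.

## III. Comparison with exact solutions

### A. Two spins

Take two spins $\mathbf X,\mathbf X'$ and a unit vector $\mathbf e$, and write $X_e=\mathbf e\cdot\mathbf X$. The Hamiltonian
$$H=\frac{V}{z\eta}\,X_eX'_3$$
obeys Eq. (2). Put $\tau=Vt/z$ and $\sigma=S\eta\ge\frac13$. The second spin always starts in the coherent state along axis 1. For this model, Theorem 1 bounds the error of the correlators $X_uX'_v$, with unit vectors $\mathbf u,\mathbf v$, by $C\tau^2/S^2$ when $Vt\le1$.

**Theorem 2.**

(a) *No sampling does better.* Let both spins start in the coherent state along axis 1. Sample them independently from the same normalized distribution of bounded support. The distribution may be signed and may depend on $S$ and $z$, but not on $\mathbf e$. Suppose that for every $\mathbf e$ the errors of all $X_u$ and $X_uX'_v$ are at most $Q\tau^2$ for small $\tau$. Then
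$$Q\ge\frac{1}{540\,(S+1)^2}.$$

(b) *The GDTWA gains nothing from large $S$.* Let the first spin start in $(\sqrt3\,|S\rangle+|{-S}\rangle)/2$ and take $\mathbf e=\mathbf e_3$. The GDTWA error for $X_3X'_1$ has magnitude $\frac38\sigma^4\tau^2+O(\tau^3)$. The same holds for Gaussian sampling with exact first and second moments.

(c) *The SU(2) Wigner function is first order in $1/z$.* Let $S\ge1$, let the first spin start in $|S\rangle$, and take $\mathbf e=\mathbf e_3$. Averaging over the exact signed Wigner function gives the error $\sigma\delta\,\tau+O(\tau^2)$ for $X_3X'_2$, where $\delta>0$ and $4S^2\delta\to1$ as $S\to\infty$.

*Proof.* Write $X_+=X_1+\mathrm iX_2$. The operator $X_e$ is conserved and $X'_+(t)=e^{\mathrm i\tau X_e}X'_+$. The same statements hold for the classical vectors. For any sampling with exact first moments, therefore,
$$\langle\!\langle X_eX'_+\rangle\!\rangle-\langle X_eX'_+\rangle=\sigma\Big[\mathrm i\tau\,\delta_2(\mathbf e)-\frac{\tau^2}2\delta_3(\mathbf e)\Big]+O(\tau^3),\tag{9}$$
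where $\delta_k(\mathbf e)=\mathbb E\,s_e^k-\langle X_e^k\rangle$ is evaluated in the initial state.

(a) The hypothesis at $\tau=0$ makes the first moments exact. Equation (9) then makes the second moments exact and gives $|\delta_3(\mathbf e)|\le2Q/\sigma$ for all $\mathbf e$.

Now take $\mathbf e=\mathbf e_3$. In the Zeeman basis one finds
$$\langle X_+X'_+\rangle(t)=\big\langle e^{\mathrm i\tau X_3/2}X_+e^{\mathrm i\tau X_3/2}\big\rangle^2,\qquad \langle\!\langle X_+X'_+\rangle\!\rangle(t)=\big(\mathbb E\,s_+e^{\mathrm i\tau s_3}\big)^2 .$$
These agree through first order in $\tau$. The real part of their difference has magnitude $\sigma\tau^2|\delta'|+O(\tau^3)$, where
$$\delta'=\mathbb E\,s_3^2s_1-\langle X_3\circ(X_3\circ X_1)\rangle .$$
Since $\mathrm{Re}\,X_+X'_+=X_1X'_1-X_2X'_2$, we get $|\delta'|\le2Q/\sigma$.

Let $\mathbf e_\pm=(\mathbf e_1\pm\mathbf e_3)/\sqrt2$. Commuting variables obey
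$$\tfrac{\sqrt2}3\big(s_{e_+}^3+s_{e_-}^3\big)-\tfrac13s_1^3=s_3^2s_1 .$$
For operators, the same combination of cubes equals
$$\tfrac13\big(X_3^2X_1+X_3X_1X_3+X_1X_3^2\big)=X_3\circ(X_3\circ X_1)+\tfrac{\eta^2}{12}X_1 ,$$
because $[X_3,[X_3,X_1]]=\eta^2X_1$. Subtracting the averages gives
$$\frac{\eta^2\sigma}{12}=\delta'-\tfrac{\sqrt2}3\big[\delta_3(\mathbf e_+)+\delta_3(\mathbf e_-)\big]+\tfrac13\delta_3(\mathbf e_1)\le\frac{5Q}\sigma .$$
Hence $Q\ge\eta^2\sigma^2/60\ge\eta^2/540$.

(b) Reference [3] treats a pure state in a basis in which it is diagonal. There $A-\rho$ is a linear combination of independent fair signs. The mean and variance of $s_3$ are exact, and its third central moment vanishes, as it does for a Gaussian. Quantum mechanically $X_3=\pm\sigma$ with probabilities $\frac34$ and $\frac14$, so the third central moment is $-\frac34\sigma^3$. Thus $\delta_3=\frac34\sigma^3$ in Eq. (9).

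(c) Put $c=S(S+1)$. The Wigner symbols [10] of $\mathbf S$ and $S_3^2-c/3$ are $\sqrt c\,\mathbf n$ and $\sqrt{c(c-3/4)}\,(n_3^2-\frac13)$. The prefactors follow by equating $d^{-1}\mathrm{Tr}\,O^2$ with the mean square of the symbol. Therefore
$$\delta=\delta_2(\mathbf e_3)=\eta^2\Big[\Big(1-\frac3{4c}\Big)^{-1/2}-1\Big]\frac{S(2S-1)}3 ,$$
and Eq. (9) gives the claim. ∎

### B. Zeeman states at large spin

The GDTWA also has the wrong large-spin limit for Zeeman states, at finite times. Take integer $S$, a central spin in $|S\rangle$, and $z$ neighbours in $|0\rangle$, with
$$H=\frac V{z\eta}X_1^0\sum_{j=1}^zX_1^j .$$
The exact result is $\langle X_3^0\rangle=\sigma\,\langle0|e^{\mathrm i\tau X_1}|0\rangle^z$. As $S\to\infty$, the hopping matrix elements of $X_1$ near $m=0$ tend to $\frac12$. The moments of $X_1$ then tend to those of the cosine of a uniform angle. Hence $\langle X_3^0\rangle\to J_0(\tau)^z$, where $J_0$ is the Bessel function.

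The GDTWA samples $s_1^j=\frac12\eta\sqrt{S(S+1)}\,(\xi+\xi')$ with two independent signs. Its prediction tends to $\cos^{2z}(\tau/2)$. The error that survives at $S=\infty$ is
$$\cos^{2z}(\tau/2)-J_0(\tau)^z=\frac{(Vt)^4}{192\,z^3}+O(t^6).$$
By Theorem 1, the error of the projected sampling vanishes as $S^{-2}$.

This example also corrects the statement in Appendix A of Ref. [3] that all symmetrized moments of a Zeeman state are reproduced. For $S=1$ and $m=0$, the GDTWA gives $\mathbb E[\mathrm{Tr}(AS_1)]^4=2$, whereas $\langle S_1^4\rangle=1$.

## IV. Spin dynamics in many-body systems

The dipolar model of Ref. [3] corresponds to $J_{ij}=(S+1)V_{i,j}\,\mathrm{diag}(-\frac12,-\frac12,1)$. Equation (8) then reads
$$\text{error}\le C\big(t\max_{i,j}|V_{i,j}|\big)^2e^{CVt}\|f\|_{C^q},\qquad V=(S+1)\max_i\sum_j|V_{i,j}| .$$
The prefactor is set by a single bare bond and contains no factor of $S$. In three dimensions $V$ grows logarithmically with the system size.

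### A. Zeeman populations and entropy

Iterating Eq. (4) shows that a polynomial of fixed degree in the $X_a^i$ has a symbol whose $C^q$ norm is bounded uniformly in $S$. Every moment $\langle(S_3/S)^k\rangle$ of the Zeeman distribution therefore has error $O((zS)^{-2})$ at fixed $Vt$.

The same holds for the population in a smooth window of levels. Indeed $T(\varphi(n_3))=\sum_m\varphi_m|m\rangle\langle m|$, where $\varphi_m$ is the average of $\varphi$ over a distribution with mean $\eta m$ and variance at most $\kappa$.

Every operator has a symbol. At fixed $S$, Theorem 1 thus gives error $O(z^{-2})$ for each individual population and for the whole single-spin density matrix. This includes the second Rényi entropy, because the exact purity is at least $1/d$. For these quantities the constant depends on $S$.

### B. Contrast and spin squeezing

The contrast is the length of the averaged transverse spin, so it obeys Eq. (8) with a universal constant. For all-to-all couplings with $z=N$, we can sum Eq. (8) over pairs of sites. Each entry of the covariance matrix of the total spin $\sum_i\mathbf S^i$ then has error at most $Ce^{CVt}$, independently of both $N$ and $S$. This should be compared with the projection noise $NS/2$ against which squeezing is measured.

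### C. Numerical cost

After the single-spin preparation, a trajectory costs no more than in the GDTWA. Equation (3) only rotates each $A_i$, and rotations preserve Sobolev norms. By Proposition 1, the contribution of any one trajectory is bounded by $C\|f\|_{C^q}$. The statistical error with $n_s$ trajectories is thus $O(n_s^{-1/2})$, uniformly in $N$, $S$ and $t$.

## V. Conclusion and outlook

For every product state there is a positive discrete sampling whose error is second order in $1/(zS)$. This is the best order that independent sampling of mean-field trajectories can reach. The GDTWA misses it by a factor $S^2$, and the signed SU(2) Wigner function by a factor $z$.

The result has three limitations. First, the Sobolev exponent and the constants are not optimized, so the gain at a particular spin such as $S=3$ remains to be measured. Second, the bound is informative up to $Vt$ of order $\ln(zS)$ and says nothing about thermalization. Third, the sampling and Proposition 1 apply to the general multilevel Hamiltonians of Ref. [3], but Theorem 1 covers only Eq. (1). Extending it to those Hamiltonians and to dissipative dynamics is left open.

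## Appendix A: Single-spin identities and estimates

The first identity in Eq. (4) expresses rotational covariance. For the second, we use
$$S_a\circ\Pi_{\mathbf n}=\big(Sn_a+\tfrac12\nabla_a\big)\Pi_{\mathbf n}.$$
By covariance it suffices to check this at $\mathbf n=\mathbf e_3$. There it follows from $S_1|S\rangle=-\mathrm iS_2|S\rangle=\sqrt{S/2}\,|S-1\rangle$. Integration by parts, with $\Delta n_a=-2n_a$, gives $S_a\circ T(f)=T((S+1)n_af-\frac12\nabla_af)$, which is Eq. (4).

**Lemma 1.** For smooth real $f$ and $g$, uniformly in $S$,
$$\|W(f)\circ W(g)-W(fg)\|\le C\eta^2\|f\|_{C^6}\|g\|_{C^6},\tag{A1}$$
$$W(f)\ge\min f-C\eta^2\|f\|_{C^9}.\tag{A2}$$

*Proof.* We use Schwinger bosons. Let $\zeta\in\mathbb C^2$. Let $T_\lambda$ and $\mathrm{Op}_\lambda$ be the anti-Wick and Weyl quantizations on the Bargmann space with weight $e^{-|\zeta|^2/\lambda}$, where $0<\lambda\le1$. Let $\nabla_4$ and $\Delta_4$ be the Euclidean gradient and Laplacian. We need three published facts about smooth real functions $F,G$ with bounded derivatives.

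1. The composition theorem of Ref. [19], Sec. 1.4, at second order and after symmetrization, gives
$$\big\|T_\lambda(F)\circ T_\lambda(G)-T_\lambda\big(FG-\tfrac\lambda4\nabla_4F\cdot\nabla_4G\big)\big\|\le C\lambda^2\|F\|_{C^4}\|G\|_{C^4}.$$
2. The Fefferman–Phong inequality [16], with the derivative count of Ref. [17], states that $F\ge0$ implies $\mathrm{Op}_\lambda(F)\ge-C\lambda^2\|F\|_{C^9}$.
3. One has $T_\lambda(F)=\mathrm{Op}_\lambda(e^{\lambda\Delta_4/8}F)$ and $\|\mathrm{Op}_\lambda(F)\|\le C\|F\|_{C^5}$ [17,20].

Take $\lambda=1/d=\kappa+O(\eta^2)$, and let $\mathbf n(\zeta)$ be the Bloch vector of $\zeta$. The operator $T_\lambda[u(|\zeta|^2)f(\mathbf n(\zeta))]$ preserves the subspace of $2S$ bosons. Radial integration shows that it acts there as $\mathbb E[u(\varrho)]\,T(f)$, where $\varrho/\lambda$ has a Gamma distribution of shape $d+1$.

We have $\mathbb E\varrho=1+\lambda$, $\mathbb E(\varrho-1)^2=O(\lambda)$ and $\mathbb E(\varrho-1)^4=O(\lambda^2)$. Hence $\mathbb E\,u(\varrho)=u(1)+O(\lambda)$ for any fixed $u\in C_c^\infty(0,\infty)$. The error is $O(\lambda^2)$ if $u$ is constant near 1.

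Fix a nonnegative $\chi\in C_c^\infty(0,\infty)$ equal to 1 near 1. Put $F=\chi(|\zeta|^2)f(\mathbf n(\zeta))$, and define $G$ from $g$ in the same way. On $|\zeta|=1$ we have $\nabla_4F\cdot\nabla_4G=4\nabla f\cdot\nabla g$ and $\Delta_4F=4\Delta f$. Restricting fact 1 to $2S$ bosons gives
$$T(f)\circ T(g)=T(fg-\kappa\nabla f\cdot\nabla g)+O(\eta^2\|f\|_{C^4}\|g\|_{C^4}).$$
Apply this to $Bf$ and $Bg$, and use $\Delta(fg)=f\Delta g+g\Delta f+2\nabla f\cdot\nabla g$. The result is Eq. (A1).

For Eq. (A2) we may subtract a constant and assume $\min f=0$. We have
$$1-e^{y\Delta_4}(1-y\Delta_4)=\int_0^yv\,\Delta_4^2\,e^{v\Delta_4}\,dv .$$
Fact 3 therefore gives $\mathrm{Op}_\lambda(F)=T_\lambda(F-\frac\lambda8\Delta_4F)+O(\lambda^2\|f\|_{C^9})$. Restricted to $2S$ bosons, the right side is $W(f)+O(\eta^2\|f\|_{C^9})$. Fact 2 completes the proof. ∎

## Appendix B: Representation of the initial state

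### 1. Accuracy of the projection

We claim that, for all smooth $f$,
$$|w(f)-\mu(f)|\le C\eta^2\|f\| .\tag{B1}$$
Suppose the minimum $\delta$ of Eq. (5) is positive. Let $f\in\mathcal V$ be the unit vector with $\mu(f)-w(f)=\delta$. Moving weight toward a grid point $\mathbf p$ cannot decrease the squared distance, so $f(\mathbf p)\ge\mu(f)$ for every $\mathbf p$. Hence
$$\delta\le\min_{\rm grid}f-w(f).$$
The gradient of $f$ vanishes at its minimum on the sphere, so $\min_{\rm grid}f\le\min f+C\eta^2$. By Eq. (A2), $w(f)\ge\min f-C\eta^2$. This proves Eq. (B1) on $\mathcal V$.

Constants are reproduced exactly. If $f$ contains only degrees above $2S$, then $w(f)=0$, and the Sobolev inequality gives $\sup|f|\le C\eta^2\|f\|$. Thus Eq. (B1) holds in general.

Since $\|fg\|\le C\|f\|\|g\|$, Eqs. (A1) and (B1) imply
$$\|\Sigma-\Sigma_\mu\|\le C\eta^2\quad\text{on the whole Sobolev space},\qquad\text{so}\qquad \eta^2\le\varepsilon\le C\eta^2 .\tag{B2}$$

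The rest of the argument uses only property (B1) of $\mu$. We check it for the circle proposed for Zeeman states. For such a state, $w(f)$ depends only on the azimuthal average $\bar f(n_3)$. The Legendre expansion gives $\|\bar f\|_{C^2[-1,1]}\le C\|f\|$. Because $\Sigma(n_3,n_3)=0$, Eqs. (B1) and (B2) show that under the minimizing $\mu$ the variable $n_3$ has mean $w(n_3)+O(\eta^2)$ and variance $O(\eta^2)$. Taylor expansion yields
$$w(f)=\bar f(w(n_3))+O(\eta^2\|f\|),\qquad w(n_3)=(1+\kappa)\eta m .$$
The $d$ equally spaced points compute $\bar f$ exactly for degrees up to $2S$, and higher degrees are bounded as before.

### 2. Proof of Proposition 1

On $\mathcal V$ we have $\Sigma-\varepsilon\le\Sigma_\mu\le\Sigma+\varepsilon$, $0\le K\le1$ and $\Sigma(1-K)=\varepsilon K$. Therefore
$$0\le\varepsilon K=\Sigma-K(\Sigma+\varepsilon)K\le\Gamma\le\Sigma-K(\Sigma-\varepsilon)K=\varepsilon(K+2K^2)\le3\varepsilon .\tag{B3}$$
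Extend $K$ and $\Gamma$ by zero outside $\mathcal V$. Then Eq. (7) holds for all smooth $f$. Write $\mathcal A(f)=\mathrm{Tr}[AW(f)]$.

The mean of $\mathcal A$ is $w$, and its covariance is $K\Sigma_\mu K+\Gamma=\Sigma$. Since $W$ is onto, both moment identities follow. By the Cauchy–Schwarz inequality, the last term of Eq. (7) is at most $d\sqrt{3\varepsilon}\,\|f\|\le C\|f\|$. The other terms are also bounded by $C\|f\|$. ∎

### 3. The filter preserves second-order accuracy

Let $\mathcal E(f)=\mathcal A(f)-f(\mathbf p)$ and $L=1-K$. Then
$$\mathcal E(f)=(w-\mu)(f)-\big[(Lf)(\mathbf p)-\mu(Lf)\big]+\sum_r\xi_r\sqrt{\gamma_r}\,(g_r,f).$$
We have $\|L\|\le1$ and $\|\Sigma L\|\le\varepsilon$. Equation (B2) then gives $\|\Sigma_\mu L\|\le C\eta^2$. Together with Eqs. (B1) and (B3), this yields
$$\big|\mathbb E[\mathcal E(f)\,g(\mathbf p)]\big|\le C\eta^2\|f\|\|g\|,\qquad \mathbb E\,\mathcal E(f)^2\le C\eta^2\|f\|^2 .\tag{B4}$$
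So $\mathcal E$ may be of size $\eta$, but its correlation with any smooth function of $\mathbf p$ is only of order $\eta^2$.

By Proposition 1, all sampled vectors $\mathbf s$ lie in a ball of universal radius $r_0\ge1$. Consider smooth functions $\psi(\mathbf s,\mathbf n)$ on the product of this ball and the sphere. Write $\partial_a=\partial/\partial s_a$, let $\nabla$ act on $\mathbf n$, and let $\psi|$ denote the restriction to $\mathbf s=\mathbf n$. With $P_{ab}=\delta_{ab}-n_an_b$, define
$$\mathcal M\psi=\mathbb E\,\mathrm{Tr}\big[A\,T(\psi(\mathbf s,\cdot))\big],\qquad \mathcal N\psi=\nu(\psi|),\qquad D=\kappa\big(\nabla_a\partial_a+\tfrac12P_{ab}\partial_a\partial_b\big).$$
Let $[\psi]_k$ be the sum of $\sup|\partial^\alpha\nabla^\beta\psi|$ over $|\alpha|\ge k$ and $k+1\le|\alpha|+|\beta|\le q_0$, where $q_0$ is a sufficiently large universal integer.

**Lemma 2.** $\mathcal M=\mathcal N-\mathcal ND+\mathcal R$, where $|\mathcal R\psi|\le C\eta^2[\psi]_2$. In particular, $|(\mathcal M-\mathcal N)\psi|\le C\eta[\psi]_1$.

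*Proof.* We first show that $\mathcal R\psi=O(\eta^2)$, with a constant controlled by a fixed number of derivatives of $\psi$.

Put $\phi=B^{-1}\psi$, with $B$ acting on $\mathbf n$, so that $\mathcal M\psi=\mathbb E\,\mathcal A(\phi(\mathbf s,\cdot))$. The operator $B^{-1}$ is a contraction on every Sobolev space. Since $Bn_a=(1+\kappa)n_a$,
$$\mathbf s=\mathbf s_0+\mathbf u,\qquad \mathbf s_0=\frac{\mathbf p}{1+\kappa},\qquad u_a=\frac{\mathcal E(n_a)}{1+\kappa}.$$
For a product $\phi=\chi(\mathbf s)g(\mathbf n)$, Taylor expansion gives
$$\mathcal M\psi-\mathbb E\,\phi(\mathbf s_0,\mathbf p)=\mathbb E[u_a\,\partial_a\chi(\mathbf s_0)\,g(\mathbf p)]+\mathbb E[\chi(\mathbf s_0)\,\mathcal E(g)]+O\big(\mathbb E|\mathbf u|^2+\mathbb E|\mathbf u||\mathcal E(g)|\big).$$
By Eq. (B4), this is at most $C\eta^2\|\chi\|_{C^{12}}\|g\|$. A general $\phi$ is treated by expanding in spherical harmonics of $\mathbf n$. The resulting series of bounds converges when enough derivatives of $\psi$ are bounded.

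Set $F(\mathbf n)=\phi(\mathbf n/(1+\kappa),\mathbf n)$. We have shown that $\mathcal M\psi=\mu(F)+O(\eta^2)$. By Eq. (B1), this equals $\nu(BF)+O(\eta^2)$. Expanding in $\kappa$,
$$BF=\big(\psi+\tfrac\kappa2\Delta\psi-\kappa n_a\partial_a\psi\big)\big|-\tfrac\kappa2\Delta(\psi|)+O(\eta^2).$$
The chain rule gives
$$\Delta(\psi|)=\big(\Delta\psi+2\nabla_a\partial_a\psi+P_{ab}\partial_a\partial_b\psi-2n_a\partial_a\psi\big)\big| .$$
Hence $BF=(\psi-D\psi)|+O(\eta^2)$, which proves the first claim.

Next, Proposition 1 and Eq. (4) give the exact values
$$\mathcal M(g)=\nu(g),\qquad \mathcal M(s_ag)=\nu(n_ag-\kappa\nabla_ag),\qquad \mathcal M(s_as_b)=\nu(n_an_b-\kappa P_{ab}),$$
for every $g=g(\mathbf n)$. So $\mathcal R$ vanishes on all these functions. For any fixed direction $\mathbf n_*$, Taylor's formula therefore allows us to replace $\psi$ in $\mathcal R\psi$ by
$$s_as_b\int_0^1(1-y)\big[(\partial_a\partial_b\psi)(y\mathbf s,\mathbf n)-(\partial_a\partial_b\psi)(0,\mathbf n_*)\big]\,dy .$$
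This function and its derivatives up to order $q_0-2$ are bounded by $C[\psi]_2$. ∎

## Appendix C: Error of the time evolution

We show that the quantum expectation value and the sampled estimate both lie within $O(\eta^2/z^2)$ of the same corrected Husimi average. Correcting a Husimi average at first order is an idea used in Ref. [13]. We set $V=1$. The symbol $\lesssim$ hides a factor $Ce^{Ct}\|f\|_{C^q}$.

Equation (3) rotates each site by a matrix $R_i(t;\mathbf s)\in SO(3)$, where $\mathbf s$ now denotes all the initial vectors. These matrices obey
$$\dot R_i=\mathbf b_i\times R_i,\qquad \mathbf b_i=\mathbf h_i+\sum_jJ_{ij}R_j\mathbf s^j,\qquad R_i(0)=1 .$$
Define
$$\Psi_t(\mathbf s,\mathbf n)=f\big((R_i(t;\mathbf s)\,\mathbf n^i)_{i\in I}\big).$$
It depends on $\mathbf n^j$ only for $j\in I$. Covariance of $T$ and independence of the sites give
$$\langle\!\langle O\rangle\!\rangle(t)=\Big(\bigotimes_j\mathcal M_j\Big)\Psi_t .\tag{C1}$$

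### 1. Sensitivity to the initial conditions

Consider a derivative $\partial=\partial^{j_1}_{a_1}\cdots\partial^{j_k}_{a_k}$ with respect to the initial vectors. Each site label is either fixed or equal to one of $\ell$ summation indices, and each summation index occurs at least once.

**Lemma 3.** Uniformly in $i$ and in the fixed labels,
$$\sum\sup_{\mathbf s}\|\partial R_i(t)\|\le C_ke^{C_kt}z^{\ell-k},$$
where the sum runs over the $\ell$ indices. Likewise, $\sum\sup|\partial\nabla^\beta\Psi_t|\lesssim z^{\ell-k}$ for derivatives of bounded order.

*Proof.* Bounds of this form are preserved under products. Given two factors, first sum the second over the indices that occur only in it, holding the others fixed. Then sum the first factor over all of its indices. Each index is counted once, so the exponents add up to $\ell-k$.

We use induction on $k$, the case $k=0$ being trivial. Let $v(t)$ be the maximum over $i$ of the left side. We have
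$$\partial\mathbf b_i=\sum_jJ_{ij}(\partial R_j)\mathbf s^j+\sum_{m=1}^kJ_{ij_m}\big(\partial^{(m)}R_{j_m}\big)\mathbf e_{a_m},$$
where $\partial^{(m)}$ omits the $m$-th derivative. By Eq. (2), the first sum contributes at most $r_0v(t)$.

Consider a term of the second sum. If $j_m$ is fixed, use $\|J_{ij_m}\|\le1/z$ and the induction bound $z^{\ell-(k-1)}$. If $j_m$ is summed, hold it fixed while summing the other indices, which gives $z^{(\ell-1)-(k-1)}$, and then use $\sum_{j_m}\|J_{ij_m}\|\le1$. Either way the contribution is at most $Ce^{Ct}z^{\ell-k}$. The same formula bounds all lower derivatives of $\mathbf b_i$.

Now differentiate the equation for $R_i$. The term $\mathbf b_i\times\partial R_i$ generates a rotation and preserves norms, so the fields $\mathbf h_i$ drop out. The remaining terms are $\partial\mathbf b_i\times R_i$ and products of lower derivatives. Thus
$$v(t)\le\int_0^t\big[r_0v(t')+Ce^{Ct'}z^{\ell-k}\big]\,dt' ,$$
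and Grönwall's inequality closes the induction. The bound for $\Psi_t$ follows from the chain rule and the product property. ∎

Apply the seminorm $[\cdot]_k$ at site $j$ and sum over $j$. For $j\notin I$ it contains at least $k+1$ derivatives in $\mathbf s^j$, and there is one summation index. For each of the $|I|$ remaining sites it contains at least $k$ such derivatives, with a fixed label. Both cases give $z^{-k}$. Therefore
$$\sum_j[\Psi_t]_{2;j}\lesssim z^{-2},\qquad \sum_{j\ne j'}[\Psi_t]_{1;j\,;\,1;j'}\lesssim z^{-2},\tag{C2}$$
where the second expression applies $[\cdot]_1$ at both sites and all suprema run over all variables. A bounded number of additional derivatives at sites in $I$ does not change these estimates, since $z\ge1$.

### 2. The sampled estimate

Let $\delta_j=\mathcal M_j-\mathcal N_j$. Telescoping twice, as in Lindeberg's replacement method, gives
$$\bigotimes_j\mathcal M_j=\bigotimes_j\mathcal N_j+\sum_j\delta_j\otimes\mathcal N_{\rm rest}+\sum_{j'<j}\mathcal M_{<j'}\otimes\delta_{j'}\otimes\delta_j\otimes\mathcal N_{\rm rest}.$$
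Each $\mathcal N_j$ is an average over a probability measure. So is $\mathcal M_j$ for $j\notin I$, because $\Psi_t$ is then independent of $\mathbf n^j$. These factors have norm one, so no dependence on $N$ arises. For $j\in I$, Lemma 2 bounds $\mathcal M_j$ by a fixed number of derivatives.

By Lemma 2 and Eq. (C2), the double sum is $\lesssim\eta^2/z^2$. The same is true of the terms $\mathcal R_j$ in the single sum. Write $\mathcal D=\sum_jD_j$ and define
$$G_t=(\Psi_t-\mathcal D\Psi_t)| ,$$
where the restriction is taken at every site. Equation (C1) then gives
$$\big|\langle\!\langle O\rangle\!\rangle(t)-\mathrm{Tr}\,\rho\,T(G_t)\big|\lesssim\eta^2/z^2,\qquad \rho=\bigotimes_j\rho_j .\tag{C3}$$

### 3. The quantum evolution

The symmetry $J_{ji}=J_{ij}^T$ implies
$$\mathrm i[H,O]=\sum_ih_i^a\,\mathrm i[S^i_a,O]+\sum_{i,j}J^{ab}_{ij}\,X^j_b\circ\mathrm i[S^i_a,O],$$
including the terms with $i=j$. By Eq. (4), we have exactly $\mathrm i[H,T(F)]=T((L_0+L_1)F)$, where
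$$L_0=\sum_i\Big(h_i^a+\sum_jJ_{ij}^{ab}n^j_b\Big)\Lambda^i_a,\qquad L_1=-\kappa\sum_{i,j}J^{ab}_{ij}\,\nabla^j_b\Lambda^i_a .$$

The function $\Psi_t$ is $f$ composed with an autonomous flow. It therefore obeys $\partial_t\Psi_t=\mathcal L\Psi_t$ with $\mathcal L=\sum_ib_i^a(\mathbf s)\tilde\Lambda^i_a$. Here $\mathbf b_i(\mathbf s)=\mathbf h_i+\sum_jJ_{ij}\mathbf s^j$, and $\tilde\Lambda_a^i$ rotates $\mathbf s^i$ and $\mathbf n^i$ together. In particular, $(\mathcal L\psi)|=L_0(\psi|)$.

The operator $D_j$ is rotation invariant, so it commutes with every $\tilde\Lambda^i_a$. Moreover,
$$[D_j,s^j_b]=\kappa\big(\nabla_b^j+P_{bc}\partial^j_c\big),$$
which on the diagonal is $\kappa$ times the total gradient. Hence
$$(\mathcal D\mathcal L\psi)|=L_0\big((\mathcal D\psi)|\big)-L_1(\psi|).$$
It follows that
$$\partial_tG_t=(L_0+L_1)G_t+L_1\big((\mathcal D\Psi_t)|\big),\qquad G_0=f .\tag{C4}$$

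It remains to bound the last term. By Eq. (2), it is at most
$$\frac{C\eta}z\sum_{i,j,k}\max_{a,b}\,\sup\big|\nabla^j_b\Lambda^i_a\big((D_k\Psi_t)|\big)\big| .$$
As in Eq. (C2), the operator $D_k$ with its sum over $k$ contributes $\eta/z$. Each of the two outer derivatives acts in one of three ways:

- It differentiates $\Psi_t$ in $\mathbf s$. This adds one derivative and at most one summation index.
- It differentiates $\Psi_t$ in $\mathbf n$. This confines its label to $I$.
- It differentiates a coefficient. This forces its label to equal one of the other labels.

By Lemma 3, none of these produces a positive power of $z$. The last term of Eq. (C4) is therefore $\lesssim\eta^2/z^2$.

Duhamel's formula, unitarity and $\|T(F)\|\le\sup|F|$ now give
$$\big\|e^{\mathrm iHt}Oe^{-\mathrm iHt}-T(G_t)\big\|\lesssim\eta^2/z^2 .$$
Together with Eq. (C3), this proves Eq. (8) for $t\ge1$. For $0<t<1$, replace $(\mathbf h,J,t)$ by $(t\mathbf h,tJ,1)$. Neither evolution changes, and Eq. (2) holds with $V=1$ and with $z$ replaced by $z/t$. This supplies the factor $t^2$ and completes the proof of Theorem 1. ∎
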